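\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\empt}{\emptyset}
\newcommand{\subs}{\subset}
\newcommand{\rcp}[1]{\operatorname{RC}^+(#1)}
\newcommand{\res}{\mathfrak{R}}
\newcommand{\otp}{\operatorname{otp}}

\title[A short proof of resolvability]{A short proof of the resolvability of
Lindel\"of-generated and (countable extent)-generated spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space is \emph{generated} by a class of spaces if its subspaces in that
class suffice to decide which sets are closed. We give short, self-contained
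proofs of two theorems of Juh\'asz, Soukup and Szentmikl\'ossy about a regular
space $X$:
\begin{enumerate}[(1)]
\item if $X$ is Lindel\"of-generated and $|X|=\Delta(X)=\omega_1$, then it is
$\omega_1$-resolvable;
\item if $X$ is (countable extent)-generated and $\Delta(X)>\omega$, then it is
$\omega$-resolvable.
\end{enumerate}

The original proofs depend on the corresponding theorems for Lindel\"of spaces
and for spaces of countable extent, and on several other resolvability
theorems. The proofs given here assume none of these, so the earlier theorems
on Lindel\"of spaces and countable extent come out as special cases.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This note gives new proofs of the two main results of the paper \cite{JSSz3} of
Juh\'asz, Soukup and Szentmikl\'ossy. All spaces are $T_1$. A space $X$ is
\emph{$\kappa$-resolvable} if it has $\kappa$ pairwise disjoint dense subsets,
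and $\Delta(X)$ is the least size of a non-empty open subset of $X$. For a
class $\mc C$ of spaces, $\mc C(X)$ stands for the set of subspaces of $X$ that
belong to $\mc C$.

\begin{definition}
A space $X$ is \emph{$\mc C$-generated} if for each non-closed $A\subs X$ there
is $L\in\mc C(X)$ such that $A\cap L$ is not closed in $L$.
\end{definition}

Two classes will concern us: the Lindel\"of spaces, and the wider class $\mc E$
of spaces of \emph{countable extent}, those in which all uncountable sets have
accumulation points. Both classes are closed hereditary.

The subject goes back to Malykhin's question \cite{M} whether a regular
Lindel\"of space $X$ with $\Delta(X)>\omega$ must be $2$-resolvable. Pavlov
\cite{Pa} proved $\omega$-resolvability for regular $X\in\mc E$ with
$\Delta(X)>\omega_1$, and Filatova \cite{F} settled the remaining case of the
question. Juh\'asz, Soukup and Szentmikl\'ossy then obtained the following.

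\begin{theorem}[\cite{JSSz2}]\label{tm:old}
Let $X$ be regular. If $X\in\mc E$ and $\Delta(X)>\omega$, then $X$ is
$\omega$-resolvable. If $X$ is Lindel\"of and $|X|=\Delta(X)=\omega_1$, then
$X$ is $\omega_1$-resolvable.
\end{theorem}

Filatova and Osipov \cite{FO} carried Filatova's theorem over to
Lindel\"of-generated spaces, and in \cite{JSSz3} both parts of Theorem
\ref{tm:old} were extended to generated spaces. These extensions are Theorems
\ref{tm:L} and \ref{tm:E} below. Their proofs in \cite{JSSz3} use Theorem
\ref{tm:old} itself, the resolvability of SD-spaces, of spaces of countable
spread and of spaces of countable tightness, and the theory of approachable
sets.

All of this can be replaced by a few elementary lemmas. The main change is to
work with dense sets that contain the closures of their subsets of size
$\omega_1$. Such a set meets every subspace of countable extent in a subspace
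of countable extent. In a suitable counterexample, this lets us find Lindel\"of
subspaces of size $\omega_1$ everywhere inside the set. One lemma on spaces of
size $\omega_1$ then serves for both theorems. The earlier ideas that we use
are credited where they appear.

\medskip

Our notation is as follows. The set of accumulation points of $A$ is $A'$. If
$|A|=\omega_1$, then $A^\circ$ is the set of points all of whose neighborhoods
meet $A$ in an uncountable set. We put
\[
\mc L=\{K: K\text{ is a Lindel\"of space and }|K|=\omega_1\}.
\]
If $K\in\mc L(X)$ and $A\in[K]^{\omega_1}$, then $K\cap A^\circ\ne\empt$, since
otherwise countably many open sets with countable trace on $A$ would cover $K$.
A set $Y\subs X$ is \emph{$\kappa$-closed} if $\overline B\subs Y$ for all
$B\in[Y]^{\le\kappa}$. A family of non-empty sets is a \emph{$\pi$-network} if
each non-empty open set includes one of them. We write $\res_\kappa(X)$ for the
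family of non-empty $\kappa$-resolvable subspaces of $X$, and $\rcp X$ for the
family of closures of non-empty open sets. The latter is a $\pi$-network when
$X$ is regular.

Let $R\in\rcp X$. Then $\Delta(R)\ge\Delta(X)$. Moreover, if $\mc C$ is closed
hereditary and $X$ is $\mc C$-generated, then so is $R$: when $A\subs R$ and
$A\cap L$ is not closed in $L$, it is not closed in $L\cap R$ either. Thus
\emph{the hypotheses of both main theorems pass from $X$ to every member of
$\rcp X$}.

\medskip

Three lemmas are common to the two proofs. The first is a standard
localization principle.

\begin{lemma}[El'kin, \cite{El}]\label{lm:el}
If a regular space $X$ is not $\kappa$-resolvable, then $\res_\kappa(R)=\empt$
for some $R\in\rcp X$.
\end{lemma}

\begin{proof}
Otherwise $\res_\kappa(X)$ is a $\pi$-network, so a maximal disjoint subfamily
of it has dense union. Choose $\kappa$ disjoint dense subsets in each member of
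this subfamily. The unions of the $\xi$-th subsets, for $\xi<\kappa$, are
disjoint and dense in $X$.
\end{proof}

The second lemma is the only place where generation is really used. Its proof
includes the easy case that we need of Pytkeev's theorem \cite{Py} on spaces of
small tightness.

\begin{lemma}\label{lm:meet}
Let $X\ne\empt$ be $\mc C$-generated, with $\Delta(X)>\omega$ and
$\res_{\omega_1}(X)=\empt$. If $Y\subs X$ is dense and $\omega$-closed, then
$Y\cap L$ is uncountable for some $L\in\mc C(X)$.
\end{lemma}

\begin{proof}
Suppose not. Then each $\omega$-closed $A\subs Y$ satisfies
$\overline{A\cap L}\subs A$ for all $L\in\mc C(X)$, so it is closed. In
particular $Y$ is closed. Hence $Y=X$, and all $\omega$-closed subsets of $X$
are closed.

For countable $C\subs X$, the set
$\bigcup\{\overline B:B\in[X\setm C]^{\le\omega}\}$ is $\omega$-closed, and it
is dense because $\Delta(X)>\omega$. So it equals $X$, and therefore $C$ lies
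in the closure of a countable subset of $X\setm C$. By recursion we get
pairwise disjoint non-empty countable sets $C_\alpha$, $\alpha<\omega_1$, with
$\bigcup_{\beta<\alpha}C_\beta\subs\overline{C_\alpha}$. The union of any
uncountably many of them is dense in $\bigcup_{\alpha<\omega_1}C_\alpha$. So
this subspace is $\omega_1$-resolvable, a contradiction.
\end{proof}

The third lemma combines Lipin's counting argument \cite[Lemma 4.3]{L} with the
use of maximal almost disjoint families in \cite{JSSz3}; see also
\cite[Theorem 2.7]{JSSz2}. Sets of size $\omega_1$ are \emph{almost disjoint}
if their pairwise intersections are countable. Recall that any set of size
$\omega_1$ has $\omega_2$ almost disjoint subsets of size $\omega_1$. Indeed,
extend a partition into $\omega_1$ uncountable pieces to a maximal almost
disjoint family. If this family could be listed without repetitions as
$\{A_\alpha:\alpha<\omega_1\}$, then a set consisting of one point from each
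$A_\alpha\setm\bigcup_{\beta<\alpha}A_\beta$ would contradict maximality.

\begin{lemma}\label{lm:small}
If $|Q|\le\omega_1$ and $\mc L(Q)$ is a $\pi$-network in the space $Q$, then
$Q$ is $\omega_1$-resolvable.
\end{lemma}

\begin{proof}
For $\mc A\subs[Q]^{\omega_1}$ and $x\in Q$ let
$\mc A_x=\{A\in\mc A:x\in A^\circ\}$. Call $\mc A$ \emph{thick} if it is almost
disjoint and each $\mc A_x$ is either empty or of size at least $\omega_2$.

Every $K\in[Q]^{\omega_1}$ has a non-empty thick family of subsets. To get one,
take an almost disjoint $\mc B\subs[K]^{\omega_1}$ of size $\omega_2$, and
delete from it all members of those $\mc B_x$ that have size at most
$\omega_1$. Since $|Q|\le\omega_1$, at most $\omega_1$ sets are deleted, so the
remaining family is non-empty and thick.

By Zorn's lemma there is a maximal thick family $\mc A$. Every $K\in\mc L(Q)$
meets some $A\in\mc A$ in an uncountable set, for otherwise we could add to
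$\mc A$ a non-empty thick family of subsets of $K$. As $K$ is Lindel\"of, it
then meets $A^\circ$. Hence $P=\{x\in Q:\mc A_x\ne\empt\}$ is dense in $Q$.

Thickness lets us choose pairwise distinct sets $A_{x,\xi}\in\mc A_x$ for
$x\in P$ and $\xi<\omega_1$. Arrange them in order type at most $\omega_1$ and
subtract from each the union of its predecessors. Each set loses only countably
many points, so the resulting pairwise disjoint sets $B_{x,\xi}$ satisfy
$x\in\overline{B_{x,\xi}}$. Thus the sets $\bigcup_{x\in P}B_{x,\xi}$, for
$\xi<\omega_1$, are disjoint and dense.
\end{proof}

\section{Lindel\"of-generated spaces}

The first main theorem follows at once from these lemmas.

\begin{theorem}\label{tm:L}
If $X$ is regular and Lindel\"of-generated, and $|X|=\Delta(X)=\omega_1$, then
$X$ is $\omega_1$-resolvable.
\end{theorem}

\begin{proof}
If there is a counterexample, then by Lemma \ref{lm:el} there is one with
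$\res_{\omega_1}(X)=\empt$. For each $R\in\rcp X$, Lemma \ref{lm:meet}, applied
in the space $R$ with $Y=R$, gives an uncountable Lindel\"of subspace of $R$.
So $\mc L(X)$ is a $\pi$-network, and $X$ is $\omega_1$-resolvable by Lemma
\ref{lm:small}, a contradiction.
\end{proof}

\section{(Countable extent)-generated spaces}

In the second main theorem there is no bound on the size of the space.

\begin{theorem}\label{tm:E}
If $X$ is regular and (countable extent)-generated, and $\Delta(X)>\omega$,
then $X$ is $\omega$-resolvable.
\end{theorem}

We first need a source of Lindel\"of subspaces. A space is
\emph{left-separated} by a well-ordering if no point is in the closure of the
set of its predecessors. Initial segments are then closed, and each subspace is
left-separated by the restricted ordering. The following reduction belongs to
Pavlov's method \cite{Pa}; see also \cite{JSSz1}.

\begin{lemma}\label{lm:ls}
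If a regular space $X$ is not $\omega$-resolvable, then some $R\in\rcp X$ is a
finite union of left-separated subspaces.
\end{lemma}

\begin{proof}
Every space has a dense left-separated subspace: well-order the space and take
the least point of each non-empty open set. Recursively, let $Z_n$ be a dense
left-separated subspace of $X\setm\bigcup_{i<n}Z_i$ for $n<\omega$. These sets
are disjoint, so some $Z_n$ is not dense in $X$. The non-empty open set
$X\setm\overline{Z_n}$ is covered by $\bigcup_{i<n}Z_i$, and we take $R$ inside
it.
\end{proof}

The next lemma is closely related to two known results. Pavlov showed that
finite unions of left-separated spaces have many small closed sets
(\cite[Lemma 3.1]{Pa}, \cite[Theorem 3.1]{JSSz1}). Gruenhage showed that a
space of countable extent which is a finite union of $D$-spaces is linearly
Lindel\"of \cite[Theorem 4.2]{G}. A single minimal choice gives as much of both
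as we need.

\begin{lemma}\label{lm:lind}
If $M\in\mc E$ is uncountable and is a finite union of left-separated
subspaces, then $\mc L(M)\ne\empt$.
\end{lemma}

\begin{proof}
Write $M=\bigcup_{i<n}Z_i$ and fix a left-separating well-ordering of each
$Z_i$. Choose an uncountable closed $K\subs M$ for which the sequence of order
types $\langle\otp(K\cap Z_i):i<n\rangle$ is lexicographically least. Passing
to a subset cannot increase any of these order types. Hence every uncountable
closed $F\subs K$ satisfies
\begin{equation}\label{eq:min}
\otp(F\cap Z_i)=\otp(K\cap Z_i)\quad\text{for all }i<n.
\end{equation}
We show that $K\in\mc L$.

If $K\cap Z_i$ is uncountable, let $B$ be its initial segment of type
$\omega_1$. Then $\overline B\cap Z_i=B$, so \eqref{eq:min} for $F=\overline B$
gives $\otp(K\cap Z_i)=\omega_1$. Therefore $|K|=\omega_1$.

Suppose that $K$ is not Lindel\"of. Then it has an open cover
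$\{U_\alpha:\alpha<\omega_1\}$ with no countable subcover. The sets
$F_\alpha=K\setm\bigcup_{\beta<\alpha}U_\beta$ are closed, uncountable and
decreasing, and every countable set misses one of them. Fix $i$ with
$K\cap Z_i\ne\empt$. By \eqref{eq:min}, each uncountable closed subset of $K$
meets $Z_i$, so we can put
\[
d_\alpha=\min(F_\alpha\cap Z_i),\qquad D=\{d_\alpha:\alpha<\omega_1\}.
\]
The set $D\cap F_\alpha$ meets every $F_\beta$, so it is uncountable. Hence it
has an accumulation point, which lies in $F_\alpha$. Thus the closed set
$D'\subs K$ meets every $F_\alpha$ and is uncountable too. Consequently there
is a point $z\in D'\cap Z_i$.

Let $\alpha$ be least with $z\notin F_\alpha$. For $\beta<\alpha$ we have
$z\in F_\beta\cap Z_i$, so $d_\beta\le z$. For $\beta\ge\alpha$ we have
$d_\beta\in F_\alpha$. Hence
\[
D\setm\{z\}\subs\{y\in Z_i:y<z\}\cup F_\alpha .
\]
Neither set on the right has $z$ in its closure, contradicting $z\in D'$.
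\end{proof}

As in \cite{JSSz3}, the disjoint dense sets will be the successive differences
of a decreasing sequence, and a closing-off argument will show that they are
dense. Here the sequence is obtained by iterating the following operation.

\begin{definition}
A set $W\subs X$ of size at most $\omega_1$ is a \emph{witness} for $x\in X$ if
$\mc L(U\cap W)\ne\empt$ for every open $U\ni x$. For $Y\subs X$ let
\[
Y^*=\{x\in X:\text{some subset of $Y$ is a witness for }x\}.
\]
\end{definition}

\begin{lemma}\label{lm:star}
Let $X$ be regular and $\mc E$-generated, with $\Delta(X)>\omega$ and
$\res_{\omega_1}(X)=\empt$, and suppose that $X$ is a finite union of
left-separated subspaces. If $Y\subs X$ is dense and $\omega_1$-closed, then
\begin{enumerate}[(i)]
\item $Y^*\subs Y$, and $Y^*$ is $\omega_1$-closed in $X$;
\item $Y^*$ is dense in $X$;
\item $Y\setm Y^*$ is dense in $X$.
\end{enumerate}
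\end{lemma}

\begin{proof}
(i) A point lies in the closure of each of its witnesses, so $Y^*\subs Y$.
Given $B\in[Y^*]^{\le\omega_1}$, choose a witness inside $Y$ for each point of
$B$. Their union is a witness for every point of $\overline B$.

\smallskip

(ii) Let $R\in\rcp X$. The set $Y\cap R$ is dense and $\omega$-closed in $R$.
By Lemma \ref{lm:meet} there is $L\in\mc E(R)$ such that $M=Y\cap L$ is
uncountable. Each subset of $M$ of size $\omega_1$ has an accumulation point in
$L$, and this point is in $Y$ because $Y$ is $\omega_1$-closed. So $M\in\mc E$,
and Lemma \ref{lm:lind} gives $K\in\mc L(M)$.

Pick $x\in K\cap K^\circ$. For each closed neighborhood $N$ of $x$ we have
$N\cap K\in\mc L$. By regularity, $K$ is a witness for $x$, so
$x\in R\cap Y^*$. Thus $Y^*$ meets every member of the $\pi$-network $\rcp X$.

\smallskip

(iii) Suppose that $U$ is a non-empty open set with $U\cap Y\subs Y^*$. For
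each $y\in U\cap Y$ choose a witness $W_y\subs Y$. Its intersection with $U$ is
still a witness for $y$, so we may assume $W_y\subs U\cap Y$. Let $Q_0$ consist
of one point of $U\cap Y$, and put
\[
Q_{n+1}=Q_n\cup\bigcup_{y\in Q_n}W_y,\qquad Q=\bigcup_{n<\omega}Q_n .
\]
Then $0<|Q|\le\omega_1$, and $Q$ includes a witness for each of its points.
Hence $\mc L(Q)$ is a $\pi$-network in $Q$. Lemma \ref{lm:small} gives
$Q\in\res_{\omega_1}(X)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:E}]
Suppose that $X$ is a counterexample. Passing to a regular closed subspace
twice, by Lemmas \ref{lm:el} and \ref{lm:ls}, we may assume that
$\res_\omega(X)=\empt$ and that $X$ is a non-empty finite union of
left-separated subspaces. In particular $\res_{\omega_1}(X)=\empt$.

Let $Y_0=X$ and $Y_{n+1}=Y_n^*$. By Lemma \ref{lm:star} and induction, the
$Y_n$ form a decreasing sequence of dense $\omega_1$-closed sets, and each
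$Y_n\setm Y_{n+1}$ is dense. These differences are pairwise disjoint, so $X$ is
$\omega$-resolvable, a contradiction.
\end{proof}

\end{document}
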